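# The anomaly of quantum Teichmüller theory for all surfaces and in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funar and Kashaev computed the central extension of the mapping class group defined by quantum Teichmüller theory, for surfaces of genus at least 2 with at least 4 punctures. We prove their formula integrally for every triangulable surface, allowing permutations of the punctures. We then treat quantum higher Teichmüller theory with fixed holonomy at the punctures, for any simply-laced group. Its extension class is $\exp 2\pi i(\frac c2\lambda+\sum\Delta_i\psi_i)$, where $c$ and $\Delta_i$ are the central charge and conformal weights of Toda field theory. This follows from a formula valid for all skew-symmetric cluster varieties.

## 1. Introduction

Let $\Sigma$ be a compact connected oriented surface of genus $g$, with $r$ boundary circles and $s$ interior marked points (punctures). Each boundary circle carries at least one marked point, and we assume that $\Sigma$ has an ideal triangulation. Let $\Gamma$ be the group of mapping classes that fix the boundary pointwise and preserve the set of punctures. Let $P\Gamma$ be the subgroup fixing each puncture.

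Write $\lambda$ for the Hodge class, $\psi_i\in H^2(P\Gamma;\mathbb Z)$ for the Chern class of the cotangent line $L_i$ at the $i$-th puncture, and

$$\psi=c_1\big(\textstyle\bigotimes_i L_i\big),\qquad \kappa=12\lambda+\psi\in H^2(\Gamma;\mathbb Z).$$

If a projective representation satisfies $R(f)R(f')=\alpha(f,f')R(ff')$, we call $[\alpha]\in H^2(\,\cdot\,;\mathbb C^*)$ its *anomaly*. We put $\mathbf e(x)=e^{2\pi i x}$.

### Previous results

Kashaev's quantization [Ka1] attaches a projective representation of $\Gamma$ to a semi-symmetric $T$-matrix with constant $\zeta$; see §3. Extending a genus 3 computation in [Ka2], Funar and Kashaev [FK] proved the following for $g\ge2$ and $s\ge4$: the minimal central extension has kernel $\langle\zeta^{-6}\rangle$ and class $12\lambda+\sum\psi_i$. In their notation this class is $12\chi+\sum e_i$. Their proof lifts a presentation by Dehn twists, so it concerns $P\Gamma$. Xu [Xu] obtained the same class for the Chekhov–Fock quantization, under the same hypotheses.

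The finer representations are those in which the holonomies around the punctures are fixed, so that the quantized coordinates act irreducibly. For $PGL_2$, Kim [Ki2] computed their phase constants in terms of Maslov indices. Teschner and Vartanov [TV] argued in the physics literature that they match Liouville theory. Representations on Liouville conformal blocks are constructed rigorously in [BGKRX].

In higher rank the representations are due to Fock–Goncharov [FG1, FG2] and Goncharov–Shen [GS2]. Goncharov and Shen conjecture a pairing with Toda conformal blocks. I know of no computation of the anomaly in higher rank.

### New results

**Theorem A.** For every $\Sigma$ there is an integer 2-cocycle $n$ on $\Gamma$ such that, for every semi-symmetric $T$-matrix, Kashaev's operators satisfy $R(f)R(f')=\zeta^{n(f,f')}R(ff')$. Its class is

$$[n]=-6\kappa\in H^2(\Gamma;\mathbb Z).$$

Hence the representation lifts to the central extension of $\Gamma$ by $\langle\zeta^{-6}\rangle$ of class $12\lambda+\psi$.

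Now let $G$ be a split, adjoint, simple, simply-laced group, for example $PGL_m$. Identify its real Cartan subalgebra $\mathfrak h$ with $\mathfrak h^*$ so that roots have square length 2, and let $\rho$ be the Weyl vector. Let $b>0$ and $Q=b+b^{-1}$. For $\ell=(\ell_1,\dots,\ell_s)\in\mathfrak h^s$, cluster quantization gives a projective representation $R_{b,\ell}$ of $P\Gamma$. In it, the holonomy at the $i$-th puncture has Cartan part $\exp(2\pi b\ell_i)$. The definition and the sign conventions are given in §§4–5.

**Theorem B.** Let $r=0$, $s\ge1$ and $g+s\ge3$. The anomaly of $R_{b,\ell}$ is

$$\mathbf e\Big(\frac c2\,\lambda+\sum_{i=1}^s\Delta_i\psi_i\Big),\qquad c=\operatorname{rk}G+12Q^2|\rho|^2,\qquad \Delta_i=\frac{Q^2|\rho|^2+|\ell_i|^2}{2}.$$

The condition $g+s\geq 3$ excludes only the once-punctured torus, for which $H^2(\Gamma;\mathbb C^*)=0$. For $PGL_m$ we get $c=m-1+m(m^2-1)Q^2$, and for $PGL_2$ the Liouville value $c=1+6Q^2$. Theorem B thus gives the anomaly predicted by the conjectural relation with Toda theory. We do not prove that relation itself.

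Theorem B is deduced from a general formula.

**Theorem C.** Let a group act by cluster transformations on the positive part of a skew-symmetric cluster Poisson variety, preserving every symplectic leaf $(M_\ell,\omega_\ell)$. Let $[\omega_\ell]$ and $c_1(TM_0)$ denote the equivariant classes. Then $q(\ell)=[\omega_\ell]-[\omega_0]$ is a quadratic form in $\ell$, and the anomaly of $R_{b,\ell}$ is

$$\mathbf e\Big(\frac{b^2+b^{-2}}{4\pi^2}[\omega_0]+\frac12c_1(TM_0)+q(\ell)\Big).$$

**Corollary D.** The smallest subgroup of $\mathbb C^*$ to which the central extension can be reduced is as follows.

| | $g\le1$ | $g=2$ | $g\ge3$ |
|---|---|---|---|
| Kashaev, $s\ge1$ | $1$ | $\langle\zeta^6\rangle$ | $\langle\zeta^6\rangle$ |
| Kashaev, $s=0$ | $1$ | $1$ | $\langle\zeta^{72}\rangle$ |
| $R_{b,\ell}$ of Theorem B | $1$ | $\langle\mathbf e(\Delta_1),\dots,\mathbf e(\Delta_s)\rangle$ | $\langle\mathbf e(c/2),\mathbf e(\Delta_1),\dots,\mathbf e(\Delta_s)\rangle$ |

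The proofs of the three theorems use no presentation of $\Gamma$ by Dehn twists. Instead, we realize the relations satisfied by the quantum operators inside central extensions of groups of symplectomorphisms, where the extension class is a characteristic class.

## 2. Cohomological preliminaries

An equivariant vector bundle, or an invariant closed form, on a contractible $\Gamma$-manifold has classes in $H^*(\Gamma)$. These classes are unchanged by pull-back along equivariant maps of contractible manifolds. Chern classes of a symplectic bundle are defined using a compatible complex structure.

We use two standard central extensions of the symplectomorphism group of a symplectic vector space $(\mathbb R^{2d},\omega)$.

* The **Maslov extension** consists of symplectomorphisms $\phi$ together with a continuous lift of $d\phi$ to the universal cover $\widetilde{Sp}(2d)$. Its kernel is $\pi_1U(d)=\mathbb Z$. Its pull-back under a group action has class $c_1$ of the tangent bundle.
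* The **prequantum extension** consists of the maps $(y,\vartheta)\mapsto(\phi(y),\vartheta+S(y))$ of $\mathbb R^{2d}\times\mathbb R$ that preserve $d\vartheta-\beta$, where $\beta_y=\frac12\omega(y,\cdot)$. Its kernel is $\mathbb R$. Its pull-back under a group action has class $[\omega]$.

If $r>0$, glue a once-punctured disc to each boundary circle to get a closed surface $\Sigma'$. The tautological classes of $\Sigma$ are pulled back from $\Sigma'$. The cotangent lines at the new punctures pull back trivially, because $\Gamma$ fixes a tangent vector at each of them. So $\kappa(\Sigma')$ pulls back to $\kappa(\Sigma)$.

For $r=0$, let $\mathbb E_m$ be the bundle over Teichmüller space with fibre $H^0(C,K^{m+1}(mD))$, where $D$ is the divisor of punctures. Thus $c_1(\mathbb E_0)=\lambda$, and $\mathbb E_1$ is the cotangent bundle. Let $\mathrm{sgn}\in H^2(\Gamma;\mathbb Z)$ be the Chern class of the sign of the permutation of the punctures. It satisfies $2\,\mathrm{sgn}=0$.

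**Lemma 1.** For $m\ge1$ we have $c_1(\mathbb E_m)=\lambda+\binom{m+1}2\kappa+m\,\mathrm{sgn}$ in $H^2(\Gamma;\mathbb Z)$.

*Proof.* Mumford's isomorphism holds for smooth families of curves of any genus [Mu, De]. It says that the determinant of cohomology of $K^{m+1}$ has class $(6m^2+6m+1)\lambda$.

For $1\le k\le m$, the quotient $K^{m+1}(kD)/K^{m+1}((k-1)D)$ has space of sections $\bigoplus_iL_i^{m+1-k}$. The first Chern class of this bundle is $(m+1-k)\psi+\mathrm{sgn}$. Finally, $H^1(K^{m+1}(mD))=0$ because $\deg K(D)>0$. Adding the contributions gives the formula. ∎

**Lemma 2.** The image of $(\lambda,\psi_1,\dots,\psi_s):H_2(P\Gamma)\to\mathbb Z^{s+1}$ is $0$ if $g\le1$, is $0\oplus\mathbb Z^s$ if $g=2$, and is $\mathbb Z^{s+1}$ if $g\ge3$.

*Proof.* In genus 0 all these classes vanish. In genus 1 we have $\psi_i=\lambda$ and $12\lambda=0$. In genus 2 we have $10\lambda=0$.

Let $g\ge2$. Replacing the punctures by boundary circles gives a central extension $\mathbb Z^s\to\Gamma'\to P\Gamma$ of class $\pm(\psi_i)$. The map $H_1(\Gamma')\to H_1(P\Gamma)$ is an isomorphism, since both groups are $\mathbb Z/10$ for $g=2$ and $0$ for $g\ge3$ [KS]. By the five-term exact sequence, $(\psi_i):H_2(P\Gamma)\to\mathbb Z^s$ is onto.

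For $g\ge3$, take a subsurface of genus 3 with one boundary circle and no punctures. On $H_2$ of its mapping class group the $\psi_i$ vanish, and $\lambda$ takes the value 1 [Ha, KS]. ∎

*Proof of Corollary D from Theorems A and B.* By universal coefficients, $H^2(\Gamma;\mathbb C^*)=\operatorname{Hom}(H_2(\Gamma),\mathbb C^*)$, and $H^2(\Gamma;B)\to\operatorname{Hom}(H_2(\Gamma),B)$ is onto for every subgroup $B\subset\mathbb C^*$. The same holds for $P\Gamma$. So the smallest subgroup is the image of $H_2$ under the anomaly, and Lemma 2 gives the table for $P\Gamma$.

It remains to compare $\Gamma$ with $P\Gamma$ in the first row. If $g\ge2$, then $\kappa$ already takes the value 1 on $H_2(P\Gamma)$. If $g\le1$, then $\kappa$ is torsion on $P\Gamma$, hence on $\Gamma$ by transfer. ∎

## 3. Proof of Theorem A

### 3.1. Kashaev's representation

We use the conventions of [FK, §1]. A *decorated triangulation* is an ideal triangulation whose $N$ triangles are numbered and each have a marked corner. We list the vertices of a triangle counterclockwise, starting at the marked corner. There are three kinds of move:

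* renumbering the triangles;
* moving the marked corner of triangle $i$ one step counterclockwise;
* the flip which, in a quadrilateral with counterclockwise vertices $0,1,2,3$, replaces triangles $i=(013)$, $j=(123)$ by $i=(023)$, $j=(120)$.

Assign symbols $P_\sigma$, $A_i$, $T_{ij}$ to these moves, and multiply them from left to right along a path. Any two decorated triangulations are joined by a path. Every loop can be contracted using the relations

$$A_i^3=1,\qquad T_{ij}T_{ik}T_{jk}=T_{jk}T_{ij},\qquad T_{ij}A_iT_{ji}=\zeta A_iA_jP_{(ij)}\tag{1}$$

with $\zeta=1$, together with the *trivial relations*. The latter are the relations of the symmetric group, compatibility with renumbering, and commutation of moves with disjoint indices. See [FK, §1.1] for this presentation and [Ki1] for a full proof.

A *semi-symmetric $T$-matrix* is a pair of invertible operators $A$ on $\mathcal H$ and $T$ on $\mathcal H^{\otimes2}$ satisfying (1) for some $\zeta\in\mathbb C^*$, where $P_\sigma$ permutes tensor factors.

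Fix a decorated triangulation $\tau$ and, for each $f\in\Gamma$, a path $w_f$ from $\tau$ to $f\tau$. Kashaev's operator $R(f)$ is the product along $w_f$. Choose a contraction of the loop $w_f\cdot f(w_{f'})\cdot w_{ff'}^{-1}$. Let $n(f,f')$ be the signed number of times it uses the last relation of (1). Then

$$R(f)R(f')=\zeta^{n(f,f')}R(ff').\tag{2}$$

Equation (2) holds, with the same $n$, for any solution of (1) and the trivial relations in any group in which $\zeta$ is central.

We may assume $r=0$. Indeed, extending triangulations by a fixed triangulation of the discs in $\Sigma'\setminus\Sigma$ replaces each operator $R$ by $R\otimes1$. So the cocycle of $\Sigma'$ pulls back to one for $\Sigma$, up to the coboundary caused by a change of paths. The class $\kappa$ pulls back to $\kappa$.

### 3.2. The classical solution

We recall Kashaev's phase space [Ka1]. To a triangle $t=(012)$ attach the plane $V_t$ of real side labels $(a_{01},a_{12},a_{20})$, taken modulo a common additive constant. Put $\eta=e^{2\pi i/3}$ and

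$$x=a_{20}-a_{12},\qquad y=a_{01}-a_{12},\qquad z=x+\eta y.$$

The form $dx\wedge dy$ is compatible with the complex coordinate $z$. Moving the marked corner multiplies $z$ by $\eta^{-1}$. Let

$$V_\tau=\bigoplus_tV_t=\mathbb C^N,\qquad \Omega=\sum_i dx_i\wedge dy_i.$$

For a flip, choose labels on the two triangles that agree on the diagonal $13$. Define the label of the new diagonal by the Ptolemy relation

$$e^{a_{02}+a_{13}}=e^{a_{01}+a_{23}}+e^{a_{12}+a_{03}}.$$

For triangles numbered 1 and 2, this gives the symplectomorphism

$$(x_1,y_1,x_2,y_2)\mapsto\big(x_1+x_2,\ y_1+\varphi,\ x_2-\varphi,\ y_2-y_1-\varphi\big),\tag{3}$$

where $\varphi=\log(1+e^v)$ and $v=x_1+y_2-y_1=a_{03}+a_{12}-a_{01}-a_{23}$.

These coordinate changes are consistent, because Ptolemy transformations of a polygon are. They glue the charts $V_\tau$ into a symplectic $\Gamma$-manifold $\mathcal K\cong\mathbb C^N$.

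Assign to each move the map from the new chart to the old one. Thus $A$ is multiplication by $\eta$, $T$ is the inverse of (3), and $P_\sigma$ permutes coordinates. This solves (1) with $\zeta=1$, and the product along $w_f$ is the action of $f$ on $\mathcal K$.

### 3.3. Lifting the classical solution

Enlarge the kernel of the Maslov extension from $\mathbb Z$ to $\frac16\mathbb Z$. That is, lift derivatives to $\widehat{Sp}=(\widetilde{Sp}(2N)\times\frac16\mathbb Z)/\mathbb Z$.

**Lemma 3.** The classical solution lifts to a solution in this extension with $\zeta=-\frac16\in\frac16\mathbb Z$.

*Proof.* For a symplectic linear map $M$ of $\mathbb C^N$, let $j(M)$ be the determinant of its complex-linear part. Then $j(M)\ne0$ and $j(M^{-1})=\overline{j(M)}$. Also $j(UMU')=\det U\cdot j(M)\cdot\det U'$ for unitary $U,U'$.

The continuous branch of $\frac1{2\pi}\arg j$ on $\widetilde{Sp}$ extends to a function $\theta:\widehat{Sp}\to\mathbb R$ that is the identity on $\frac16\mathbb Z$. It satisfies $\theta(M^{-1})=-\theta(M)$. It is additive on a product of two factors if one of them lies over $U(N)$.

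The maps $A_i$ and $P_\sigma$ generate a group of unitary matrices whose determinants are sixth roots of unity. Each element of this group has a unique lift with $\theta=0$, and this lifting is a homomorphism. We use these lifts.

To lift (3), consider the real-linear maps

$$M(p,u):\quad z_1\mapsto z_1+p\,x_2+u\eta\,v,\qquad z_2\mapsto z_2-p\eta\,y_1+u\eta^2v.$$

They are symplectic when $u=0$ or $p=1$. The derivative of (3) at a point is $M(1,u)$, where $u\in(0,1)$ is the value of $e^v/(1+e^v)$ at that point. Lift it along the path

$$M(0,0)=1\ \longrightarrow\ M(1,0)\ \longrightarrow\ M(1,u),$$

and let $T$ be the inverse of the resulting lift of (3). The trivial relations hold, because these lifts are defined by paths within the relevant coordinate blocks.

Put $\delta=\eta-\bar\eta=i\sqrt3$. The complex-linear parts of $x$, $y$, $v$ are $-\eta^2z/\delta$, $z/\delta$, $(\eta z_1+z_2)/\delta$ respectively. So the complex-linear part of $M(p,u)$ is

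$$\begin{pmatrix}1+u\eta^2/\delta&(u\eta-p\eta^2)/\delta\\ (u-p\eta)/\delta&1+u\eta^2/\delta\end{pmatrix}.$$

Using $\delta^{-1}+\delta^{-2}=\frac23\eta^2$, we get

$$j(M(p,0))=1+\tfrac13p^2,\qquad j(M(1,u))=\tfrac43(1+u\eta).$$

Since $\arg(1+\eta/2)=\pi/6$, the lift of $M(1,\frac12)$ has $\theta=\frac1{12}$.

*The pentagon relation.* Its two lifted sides differ by a constant in $\frac16\mathbb Z$. Evaluate their inverses at the point $x_i=-K$, $y_i=0$, and let $K\to\infty$. By (3), $v\to-\infty$ at each of the five flips. So the five lifted derivatives tend to the lifts of the corresponding maps $M(1,0)$.

These maps, and the paths $M(p,0)$, lie in the group of upper unitriangular $3\times3$ matrices, acting on $(x_1,x_2,x_3)$ and dually on $(y_1,y_2,y_3)$. This group is contractible, so it lifts homomorphically. Hence the constant is 0.

*The last relation.* We have $T_{12}A_1=\zeta A_1A_2P_{(12)}T_{21}^{-1}$ for some $\zeta\in\frac16\mathbb Z$. Evaluate at a point where the four sides of the quadrilateral have equal labels. There $u=\frac12$ for both flips. Applying $\theta$ gives $-\frac1{12}=\zeta+\frac1{12}$. ∎

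Apply (2) to this solution. It shows that $-n/6$ is a cocycle representing the image of $c_1(T\mathcal K)$ in $H^2(\Gamma;\frac16\mathbb Z)$. Multiplication by 6 is an isomorphism $\frac16\mathbb Z\to\mathbb Z$, so

$$[n]=-6\,c_1(T\mathcal K)\quad\text{in }H^2(\Gamma;\mathbb Z).\tag{4}$$

### 3.4. The Chern class of the phase space

**Lemma 4.** $c_1(T\mathcal K)=\kappa$.

*Proof.* We use the Hamiltonian reduction described in [Ka1]. Let $U\subset\mathcal K$ consist of the labellings that come from a function on the edges of the triangulation. This is Penner's decorated Teichmüller space modulo overall scaling, in logarithmic lambda lengths. It is contractible and $\Gamma$-invariant.

By Penner's formula [Pe], $\Omega|_U$ is the pull-back of $-\frac12\omega_{WP}$. Here $\omega_{WP}$ is the Weil–Petersson Kähler form, normalized as $\sum d(\text{length})\wedge d(\text{twist})$. (Sign conventions vary in the literature. The sign can be checked at the hexagonal torus, where rotation by $2\pi/3$ acts on $z$ by $\eta$ and on Beltrami differentials by $\eta^2$.)

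Consequently the null bundle $I=TU\cap TU^\perp$ is $\mathbb R^s/\mathbb R$ with the permutation action. Moreover $TU/I$, with a compatible complex structure, is the cotangent bundle $\mathbb E_1$ of Teichmüller space.

The form $\Omega$ identifies $TU^\perp$ with the annihilator of $TU$. A covector on $V_\tau$ assigns a number to each side of each triangle, with sum zero on each triangle. It annihilates $TU$ exactly when the two numbers on each edge are opposite. Orienting the sides of each triangle counterclockwise, we identify the annihilator with the space of cellular 1-cocycles, which is $H^1(\Sigma,D;\mathbb R)$.

The linear function on $V_\tau$ defined by such a class is unchanged by flips, because the two contributions of the diagonal cancel. So this identification is equivariant.

Let cocycles $\gamma,\gamma'$ take values $\gamma_1,\gamma_2$ and $\gamma_1',\gamma_2'$ on two consecutive sides of a triangle. That triangle contributes $\gamma_1\gamma_2'-\gamma_2\gamma_1'$ to their symplectic pairing. This equals $2\int_t\gamma\wedge\gamma'$ when the cocycles are represented by forms that are constant on each triangle.

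Thus $TU^\perp/I$ is $H^1(\Sigma;\mathbb R)$ with twice the cup product. The Hodge star is a compatible complex structure, and it acts as $-i$ on holomorphic forms. Hence $TU^\perp/I\cong\overline{\mathbb E_0}$.

For an isotropic subbundle $I$ of a symplectic bundle $V$, there is an isomorphism of complex bundles $V\cong I^\perp/I\oplus(I\otimes\mathbb C)$. Here $I^\perp/I=TU/I\oplus TU^\perp/I$. By Lemma 1,

$$c_1(T\mathcal K)=(\lambda+\kappa+\mathrm{sgn})-\lambda+\mathrm{sgn}=\kappa.\qquad∎$$

Equation (4) and Lemma 4 give $[n]=-6\kappa$. After multiplying each $R(f)$ by a suitable power of $\zeta$, the multiplier becomes $(\zeta^{-6})^{k(f,f')}$ for a cocycle $k$ representing $\kappa$. This proves Theorem A. ∎

## 4. Proof of Theorem C

### 4.1. Mutations

Let $\varepsilon$ be a skew-symmetric integer $n\times n$ matrix of rank $2d$. We assume $d>0$, since otherwise the theorem is trivial. In logarithmic coordinates, the positive part of the cluster variety is $X_\varepsilon=\mathbb R^n$ with $\{x_i,x_j\}=\varepsilon_{ij}$.

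The symplectic leaves $M_\ell$ are the fibres of the projection to $Z_\varepsilon=\mathbb R^n/\operatorname{im}\varepsilon$. Their symplectic form is given by

$$\omega(\varepsilon a,v)=a\cdot v.\tag{5}$$

The Hamiltonian field of a function $H$ is $\xi_H=\{\cdot,H\}$, so that $\omega(\xi_H,\cdot)=dH$.

Let $\varepsilon'$ be the matrix mutated at $k$. The mutation $\mu_k:X_\varepsilon\to X_{\varepsilon'}$ is

$$x_k'=-x_k,\qquad x_i'=x_i+[\varepsilon_{ik}]_+x_k-\varepsilon_{ik}\log(1+e^{x_k})\quad(i\ne k).$$

Let $L_k^\pm:X_{\varepsilon'}\to X_\varepsilon$ be the inverse of the linear Poisson map $x_k'=-x_k$, $x_i'=x_i+[\pm\varepsilon_{ik}]_+x_k$. Put $h(u)=-\mathrm{Li}_2(-e^u)$, so that

$$h'(u)=\log(1+e^u),\qquad h(u)+h(-u)=\tfrac12u^2+\tfrac{\pi^2}6.\tag{6}$$

Then $\mu_k^{-1}$ is $L_k^+$ followed by the time-one flow of $h(x_k)$. Likewise $L_k^-$ is $L_k^+$ followed by the time-one flow of $x_k^2/2$. This Hamiltonian description of mutations comes from [FG2, GNR].

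A *word* $w$ is a sequence of mutations and relabellings starting at $\varepsilon$, and $\mu_w$ is the composite map. In Theorem C, each group element $f$ acts as $\mu_{w_f}^{-1}$ for some word $w_f$ from $\varepsilon$ to $\varepsilon$, and it acts trivially on $Z_\varepsilon$.

For each matrix $\varepsilon'$ in the mutation class, fix a linear splitting $X_{\varepsilon'}=\mathbb R^{2d}\times Z_{\varepsilon'}$ that is symplectic on the leaves. Fix $\ell\in Z_\varepsilon$, and transport it along words by the induced linear isomorphisms of the spaces $Z_{\varepsilon'}$. Each coordinate $x_i$ then becomes an affine function on $\mathbb R^{2d}$. Each $L_k^\pm$ and each relabelling becomes an affine symplectic map of $\mathbb R^{2d}$. Its linear part is independent of $\ell$, and its translation part is linear in $\ell$.

### 4.2. Three realizations

Let $\mathcal J=\mathrm{Heis}\rtimes\widetilde{Sp}(2d)$ be the simply connected group whose Lie algebra consists of the polynomials of degree at most 2 on $\mathbb R^{2d}$. It is a central extension of the affine symplectic group by $\mathbb Z\times\mathbb R$. We map it to three groups. In each of them we also define an element $\mathcal E(u)$ for every affine function $u$.

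**Quantum.** The group $\mathcal J$ acts on $L^2(\mathbb R^d)$ by the Schrödinger–Weil representation $\exp H\mapsto e^{2\pi i\hat H}$, with $[\hat x_i,\hat x_j]=\varepsilon_{ij}/2\pi i$. Put $\mathcal E(u)=\Phi_b(\hat u)$, where

$$\Phi_b(z)=\exp\int_{\mathbb R+i0}\frac{e^{-2izt}\,dt}{4t\sinh(bt)\sinh(t/b)}.$$

Faddeev's function $\Phi_b$ has modulus one on $\mathbb R$ and satisfies

$$\Phi_b(z)\Phi_b(-z)=\mathbf e\Big(\frac{z^2}2+\frac{b^2+b^{-2}}{24}\Big).\tag{7}$$

**Prequantum.** A Hamiltonian $H$ lifts to the vector field $\xi_H+(H+\beta(\xi_H))\partial_\vartheta$, where $\beta(\xi_H)=-\frac12dH_y(y)$. This maps $\mathcal J$ to the prequantum extension. Let $\mathcal E(u)$ be the lifted time-one flow of $h(u)$.

**Maslov.** Lift the derivative of a Hamiltonian flow continuously in time. This maps $\mathcal J$ to the Maslov extension. Again let $\mathcal E(u)$ be the lifted time-one flow of $h(u)$.

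By naturality, (6) and (7), in all three cases we have

$$J\,\mathcal E(u)J^{-1}=\mathcal E(u\circ J^{-1})\quad(J\in\mathcal J),\qquad \mathcal E(-u)\,\mathcal E(u)=\gamma\exp(u^2/2).\tag{8}$$

The central elements are as follows.

| | $\gamma$ | image of $(p,a)\in\mathbb Z\times\mathbb R$ |
|---|---|---|
| quantum | $\mathbf e((b^2+b^{-2})/24)$ | $\mathbf e(p/2+a)$ |
| prequantum | $\pi^2/6$ | $a$ |
| Maslov | $0$ | $p$ |

The term $p/2$ is the metaplectic sign. In the second row $p$ disappears because $H+\beta(\xi_H)=0$ for homogeneous quadratic $H$.

Lift each $L_k^+$, and each inverse relabelling map, to $\mathcal J$. For the linear part use a lift independent of $\ell$. For the translation use the exponential of a homogeneous linear Hamiltonian. Put $\tilde L_k^-=\exp(x_k^2/2)\tilde L_k^+$. To a mutation assign

$$F(\mu_k)=\mathcal E(x_k)\tilde L_k^+=\gamma\,\mathcal E(-x_k)^{-1}\tilde L_k^-,\tag{9}$$

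and to a relabelling assign its chosen lift. Define $F(w)$ by multiplying from left to right.

In the quantum case, (9) is the Fock–Goncharov intertwiner with the Casimirs fixed at $\ell$. By definition,

$$R_{b,\ell}(f)=F(w_f).$$

The choices of splittings and lifts affect this only by phases and unitary equivalence. In the other two cases, $F(w_f)$ lifts the action of $f$ on $M_\ell$.

### 4.3. Periods

Following Keller and Kashaev–Nakanishi, we choose between the two forms of (9) using tropical signs. At the $t$-th mutation of $w$ use the form with sign $\epsilon_t$, and move all elements of $\mathcal J$ to the right using (8). This gives

$$F(w)=\gamma^{\nu(w)}\,\mathcal D(w)\,J(w),\qquad \mathcal D(w)=\prod_t\mathcal E(v_t)^{\epsilon_t},\quad J(w)\in\mathcal J.\tag{10}$$

Here $\nu(w)$ counts the negative signs, and the $v_t$ are linear forms in the initial coordinates $x_i$. We use four known facts, all stated in [KN, §§2 and 4]. A *period* is a word from $\varepsilon$ to $\varepsilon$ with $\mu_w=\mathrm{id}$.

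**(K1)** There is a unique choice of signs for which each $v_t$ is a nonzero form with nonnegative coefficients. This is sign-coherence of $c$-vectors, and we always make this choice.

**(K2)** The linear map underlying $J(w)$ is then the inverse of the tropical coordinate change. In particular it depends only on $\mu_w$, and it is the identity for a period.

**(K3)** A period of $\varepsilon$ is also a period of its principal extension. This is the nondegenerate matrix obtained by adding coordinates $x_{i'}$ with $\{x_{i'},x_j\}=\delta_{ij}$ and $\{x_{i'},x_{j'}\}=0$.

**(K4)** For a period, $\prod_t\Phi_b(\hat v_t)^{\epsilon_t}=1$ in the representation on $L^2(\mathbb R^n)$ in which $\hat x_i$ is a multiple of $\partial_i$ plus a linear function. The conventions of [KN] differ from ours by complex conjugation and transposition of the matrix.

**Lemma 5.** If $w$ is a period, then $\mathcal D(w)=1$ in all three realizations, for every $\ell$.

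*Proof. Quantum case.* Decompose the representation in (K4) over the spectrum of the Casimirs. This spectrum is all of $Z_\varepsilon$, since conjugation by characters of $\mathbb R^n$ translates the $\hat x_i$ by arbitrary constants. By the Stone–von Neumann theorem, the fibres are multiples of our representations. So $\mathcal D(w)=1$ for a dense set of $\ell$. The operator $\mathcal D(w)$ is strongly continuous in $\ell$, so the identity holds for all $\ell$.

In the two classical cases, (K2) shows that $\mathcal D(w)$ covers the identity map. It is therefore a central constant on each leaf.

*Maslov case.* The constant is an integer depending continuously on $\ell$, so it is independent of $\ell$. Evaluate it at $x=-K(1,\dots,1)$ and let $K\to\infty$. By (K1), every $v_t(x)$ tends to $-\infty$. Since $h'$ and $h''$ vanish at $-\infty$, each successive flow moves the point by $o(1)$ and has derivative $1+o(1)$, uniformly in time. Hence the integer is 0.

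*Prequantum case.* Start at $x=(y,\ell)$ and apply the flows in succession. Let $u_t$ be the value of $v_t$ during the flow of $h(v_t)$, along which it is constant. The total vertical displacement is

$$\sum_t\epsilon_t\Big(h(u_t)-\tfrac12u_th'(u_t)\Big)+\tfrac12\sum_t\epsilon_th'(u_t)\,v_t(0,\ell).\tag{11}$$

Now run the same flows in the principal extension, where the numbers $u_t$ are unchanged. By (K2) and (K3), their composite is again the identity.

The displacement of $x_{i'}$ is $\sum_t\epsilon_th'(u_t)\,\partial v_t/\partial x_i$, so this sum vanishes for every $i$. Hence the second sum in (11) is zero.

The principal extension has only one leaf, and its vertical displacement is the first sum in (11). That sum is therefore independent of $x$. Taking $x=-K(1,\dots,1)$ with $K\to\infty$ shows that it is zero. (This last step recovers Nakanishi's identity for the Rogers dilogarithm.) ∎

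### 4.4. Comparing the three cocycles

Let $w,w'$ be words from $\varepsilon$ to $\varepsilon$ with $\mu_w=\mu_{w'}$. Then $w$ followed by the reverse of $w'$ is a period. By (K2), its second part retraces the forms $v_t$ of $w'$ in reverse order with opposite signs. So Lemma 5 gives $\mathcal D(w)=\mathcal D(w')$. Also by (K2), $J(w)J(w')^{-1}$ is a central element $(p,a_\ell)\in\mathbb Z\times\mathbb R$. Thus

$$F(w)F(w')^{-1}=\gamma^{\nu}\cdot(p,a_\ell),\qquad \nu=\nu(w)-\nu(w').$$

The triple $(\nu,p,a_\ell)$ is the same in all three realizations. The integer $\nu$ does not depend on $\ell$, and by continuity neither does $p$.

For $\sigma>0$, the map $H(y)\mapsto\sigma^2H(y/\sigma)$ induces an automorphism of $\mathcal J$. It takes our lifts at $\ell$ to our lifts at $\sigma\ell$, and it multiplies the central $\mathbb R$ by $\sigma^2$. So $a_\ell$ is smooth and homogeneous of degree 2 in $\ell$. It is therefore a quadratic form.

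Take $w=w_fw_{f'}$ and $w'=w_{ff'}$, so that $\nu,p,a_\ell$ become functions of $(f,f')$. By §2, the two classical realizations show that they are cocycles, with

$$[p]=c_1(TM_0),\qquad \tfrac{\pi^2}6[\nu]+[a_\ell]=[\omega_\ell].$$

Setting $\ell=0$ gives $[\nu]=\frac6{\pi^2}[\omega_0]$, and hence $[a_\ell]=q(\ell)$. The quantum cocycle is

$$\mathbf e\Big(\frac{b^2+b^{-2}}{24}\,\nu+\frac p2+a_\ell\Big).$$

Substituting the three classes proves Theorem C. ∎

## 5. Proof of Theorem B

### 5.1. Results used

Let $\mathcal X_G^+$ be the space of positive framed $G$-local systems on the punctured surface. Let $\mathcal A_G^+$ be the space of positive decorated twisted local systems for the simply connected cover of $G$. Fix a triangulation without self-folded triangles. We use the following results of Fock–Goncharov [FG1] and Goncharov–Shen [GS1, GS2].

**(G1)** These spaces have logarithmic cluster coordinates $x_i$ and $a_i$, with a skew-symmetric exchange matrix $\varepsilon_G$. The group $\Gamma$ acts by cluster transformations. The natural map $\mathcal A_G^+\to\mathcal X_G^+$ is $a\mapsto\varepsilon_Ga$.

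**(G2)** The logarithms $\ell_i\in\mathfrak h$ of the Cartan parts of the holonomies at the punctures are linear in $x$. They identify $Z_{\varepsilon_G}$ with $\mathfrak h^s$. In particular, $P\Gamma$ preserves each leaf.

**(G3)** Each edge $e$, once oriented, carries indices $(e,j)$, one for each simple root $\alpha_j$. If the decorated flags at its ends have relative position $\exp H$ with $H\in\mathfrak h$, then $a_{e,j}=(\varpi_j,H)$, where $\varpi_j$ is the fundamental weight. Shearing along $e$ by $\exp H$ adds $(\alpha_j,H)$ to $x_{e,j}$ and fixes the other coordinates.

**(G4)** Changes of framing give an action of $W^s$ on $\mathcal X_G^+$, where $W$ is the Weyl group. It commutes with $P\Gamma$ and induces the usual action on $\mathfrak h^s$. For $s\ge2$ and $(g,s)\ne(0,3)$, it is by cluster transformations.

**(G5)** The principal homomorphism $PGL_2\to G$ and its lift to $SL_2$ preserve positivity. They induce equivariant maps $\iota:\mathcal X_{PGL_2}^+\to\mathcal X_G^+$ and $\iota_{\mathcal A}:\mathcal A_{PGL_2}^+\to\mathcal A_G^+$, compatible with the maps in (G1).

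There is one global sign convention, since replacing $(\varepsilon,x)$ by $(-\varepsilon,-x)$ reverses $\omega$ and inverts the anomaly. We use the same direction of shearing for all $G$. For $PGL_2$, a triangle contributes $+1$ to $\varepsilon_{ee'}$ when $e'$ follows $e$ clockwise.

For $PGL_2$, the leaf with $\ell_i=l_i\rho$ is the Teichmüller space of surfaces with geodesic boundary lengths $|l_i|$. The form (5) on it is $\frac12\omega_{WP}$ [Pe, Fo]. The formula of Wolpert and Mirzakhani [Wo, Mi] for the class of $\omega_{WP}$ therefore reads

$$[\omega^{PGL_2}_{l}]=\pi^2\kappa+\tfrac14\sum_il_i^2\psi_i\quad\text{in }H^2(P\Gamma;\mathbb R).\tag{12}$$

Here we use that $\kappa_1=12\lambda+\sum\psi_i$ on the open moduli space.

We may assume $(g,s)\ne(0,3)$, since $P\Gamma$ is trivial in that case.

### 5.2. The symplectic class

**Lemma 6.** $[\omega_\ell]=2\pi^2|\rho|^2\kappa+\frac12\sum_i|\ell_i|^2\psi_i$.

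*Proof.* The principal homomorphism takes the Weyl vector of $PGL_2$ to that of $G$, and $(\alpha_j,\rho)=1$. By (G3), the vector $d\iota(v)$ has component $v_e$ at each index $(e,j)$, and component zero at all other indices. Again by (G3), $d\iota_{\mathcal A}(a)$ has component $2(\varpi_j,\rho)a_e$ at $(e,j)$.

Write $\varepsilon$ for the exchange matrix of $PGL_2$. By (G1) and (G5), $d\iota(\varepsilon a)=\varepsilon_G\,d\iota_{\mathcal A}(a)$. The map $d\iota$ is constant, so this identity can be used on every leaf. For $v\in\operatorname{im}\varepsilon$, formula (5) gives

$$\omega\big(d\iota(\varepsilon a),d\iota(v)\big)=d\iota_{\mathcal A}(a)\cdot d\iota(v)=\sum_j2(\varpi_j,\rho)\;a\cdot v=2|\rho|^2\,a\cdot v.$$

Thus $\iota^*\omega=2|\rho|^2\omega^{PGL_2}$. By (12), the lemma holds whenever $\ell_i=l_i\rho$ for all $i$.

Next, $W^s$ acts by symplectomorphisms between leaves. For $s\ge2$ this follows from (G4). For $s=1$ we have $g\ge2$, and we pass to an unbranched double cover of $\Sigma$ with the lifted triangulation. Pull-back of local systems repeats each coordinate twice and intertwines the exchange matrices. By (5), it multiplies the symplectic form by 2. It also intertwines the action of $W$ with the diagonal action at the two punctures upstairs. The claim for $s=1$ follows.

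These symplectomorphisms commute with $P\Gamma$, so the quadratic form $q(\ell)$ of Theorem C is $W^s$-invariant. The representation $\mathfrak h$ of $W$ is nontrivial and absolutely irreducible. Hence $q(\ell)=\sum_i|\ell_i|^2u_i$ for some classes $u_i$. The case $\ell_i=l_i\rho$ gives $u_i=\psi_i/2$. ∎

### 5.3. The Chern class modulo 2

**Lemma 7.** $c_1(TM_0)\equiv(\operatorname{rk}G)\,\lambda+2|\rho|^2\kappa\pmod 2$.

*Proof.* The reduction of $c_1$ modulo 2 is the Stiefel–Whitney class $w_2$. The normal bundle of a leaf is equivariantly trivial by (G2). So it suffices to compute $w_2(T\mathcal X_G^+)$.

Let $\Pi$ be the fundamental group of the punctured surface. As in Hitchin's work [Hi], use Kostant's decomposition under the principal $PGL_2$:

$$\mathfrak g=\bigoplus_j\mathrm{Sym}^{2m_j}\mathbb R^2,$$

where the $m_j\ge1$ are the exponents. Over $\mathcal X^+_{PGL_2}$ we have $H^0(\Pi,\mathfrak g)=0$, since the holonomy is Zariski dense in $PGL_2$. As $\Pi$ is free, the spaces $H^1(\Pi,\mathfrak g)$ form an equivariant vector bundle $\mathcal V$ over $\mathcal X^+_{PGL_2}$.

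On a leaf with all $l_i\ne0$, the holonomies at the punctures are regular semisimple. The framings are then infinitesimally rigid, so $\mathcal V=\iota^*T\mathcal X_G^+$ on that leaf. All leaves are contractible, as is $\mathcal X^+_{PGL_2}$. We may therefore compute $w_2(\mathcal V)$ on the leaf $l=0$ of cusped surfaces.

On that leaf, for $m\ge1$, restriction to the cusps gives an exact sequence

$$0\to H^1_{\rm par}(\Pi,\mathrm{Sym}^{2m})\to H^1(\Pi,\mathrm{Sym}^{2m})\to\bigoplus_{i=1}^sH^1(\mathbb Z,\mathrm{Sym}^{2m})\to0.$$

Each summand on the right is the line of coinvariants of a parabolic element. It is the $2m$-th tensor power of the quotient of $\mathbb R^2$ by the fixed line. It is therefore canonically oriented, and its Stiefel–Whitney classes vanish.

The Eichler–Shimura isomorphism [Sh, Ch. 8] naturally identifies the left-hand term, as a real vector space, with the cusp forms of weight $2m+2$. These form the bundle $\mathbb E_m$. By Lemma 1,

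$$w_2(\mathcal V)\equiv\sum_jc_1(\mathbb E_{m_j})=(\operatorname{rk}G)\,\lambda+\sum_j\binom{m_j+1}2\kappa.$$

Finally, $\sum_j\binom{m_j+1}2$ is the sum of the positive eigenvalues of $\operatorname{ad}\rho$ on $\mathfrak g$. This equals $\sum_{\alpha>0}(\alpha,\rho)=2|\rho|^2$. ∎

### 5.4. Conclusion

The class $\mathbf e(c_1/2)$ depends only on $c_1$ modulo 2. By Theorem C and Lemmas 6 and 7, the anomaly of $R_{b,\ell}$ is $\mathbf e$ of

$$\frac{b^2+b^{-2}}2|\rho|^2\kappa+\frac{\operatorname{rk}G}2\lambda+|\rho|^2\kappa+\frac12\sum_i|\ell_i|^2\psi_i .$$

Since $Q^2=b^2+b^{-2}+2$ and $\kappa=12\lambda+\sum\psi_i$, this equals

$$\frac{\operatorname{rk}G+12Q^2|\rho|^2}{2}\,\lambda+\sum_i\frac{Q^2|\rho|^2+|\ell_i|^2}{2}\,\psi_i .$$

This proves Theorem B. ∎
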